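\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76},marginratio={1:1}]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tZ}{\mathtt{Z}}
\newcommand{\tf}{\mathtt{f}}
\newcommand{\ind}{\mathbf{1}}

\title[The diluted polymer model by annealing twice]
{The quenched critical point of the diluted\\ polymer model, by annealing twice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider a polymer above a wall that carries rare and strong attractive
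charges. Bolthausen, Caravenna and de Tili\`ere, and Toninelli, proved that
the critical density of charges of intensity $\beta$ is
$e^{-\frac23\beta+o(\beta)}$. We give an elementary proof of this result.
The partition function is bounded in terms of two random sums, and the mean of
each is a geometric series. The argument uses no renormalization, no
fractional moments and no renewal theorem, and it only requires a moment
condition on the return time to the wall.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note is about the localization transition of a polymer attracted to a wall
by a sparse random set of charges, a model proposed by Bodineau and
Giacomin~\cite{BG} as a reduced version of the copolymer near a selective
interface. The exponential behavior of its quenched critical point was found
by Bolthausen, Caravenna and de Tili\`ere~\cite{BCT}, through a multiscale
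renormalization, and by Toninelli~\cite{T}, through a much shorter argument
based on fractional moments.

We show that the same result follows from the most basic tool available, the
{\sl annealed bound}, provided it is applied twice. The resulting proof of
delocalization takes about half a page and is given in
Section~\ref{sec:proof}. It is compared with the earlier ones after
Theorem~\ref{th:main}.

\subsection{The model and its free energy}
\label{sec:model}

Let $(\{S_n\}_{n\ge0},P)$ be the simple symmetric random walk on $\Z$ started
at zero, and let $\N:=\{1,2,\ldots\}$. Given $\beta\ge0$ and $p\in[0,1]$, each
site of $\N$ is {\sl charged} with probability $p$, independently of the others.
We write $\cC\subseteq\N$ for the set of charged sites and $\bbP$ for its law,
and we set $\omega_n:=\beta\,\ind_{\{n\in\cC\}}$. The partition function and
the free energy are
\begin{equation}\label{eq:Z}
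 Z_N:=E\bigg[\exp\bigg(\sum_{n=1}^N\omega_n\ind_{\{S_n=0\}}\bigg)
 \,\bigg|\,S_1,\ldots,S_N\ge0\bigg],
 \qquad
 f(\beta,p):=\lim_{N\to\infty}\frac1N\log Z_N\,.
\end{equation}
The limit exists $\bbP$--a.s.\ and is not random \cite[Ch.~4]{G}. It is
non-negative, because $Z_N\ge1$, and it is non-decreasing in $p$, by coupling.
The polymer is called {\sl localized} if $f>0$ and {\sl delocalized} if $f=0$.
The two regimes are separated by the {\sl quenched critical point}
\[
 p_c(\beta):=\sup\{p\in[0,1]:\,f(\beta,p)=0\}\,.
\]

Let $K^+(n):=P(S_1>0,\ldots,S_{n-1}>0,\,S_n=0)$, which is positive exactly when
$n$ is even. All we need to know about the walk is that, for suitable
constants $a,a'>0$,
\begin{equation}\label{eq:srw}
 \sum_{n\in\N}K^+(n)=\frac12\,,\qquad
 K^+(2n)\sim\frac{a}{n^{3/2}}\,,\qquad
 P(S_1,\ldots,S_n\ge0)\sim\frac{a'}{\sqrt n}
\end{equation}
as $n\to\infty$, see \cite[Ch.~3]{F}.

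\subsection{The main result}
\label{sec:result}

An upper bound on $p_c(\beta)$ is obtained by forcing the polymer to visit all
the charges it can reach. This argument is due to Bodineau and
Giacomin~\cite{BG} (see also \cite[\S1.2]{BCT}), and we include it for
completeness. By \eqref{eq:srw}, the constant
$\kappa:=\inf_{n\in\N}n^{3/2}K^+(2n)$ is positive.

\begin{lem}\label{lem:loc}
For every $\beta\ge0$ we have $p_c(\beta)\le\kappa^{-2/3}e^{-\frac23\beta}$.
\end{lem}

\begin{proof}
Let $p>0$, let $2t_1<2t_2<\ldots$ be the even charged sites, and set $t_0:=0$.
Keep in $Z_{2t_k}$ only the paths whose zeros in $[1,2t_k]$ are
$2t_1,\ldots,2t_k$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:loc}
 Z_{2t_k}\;\ge\;\prod_{i=1}^k\frac{\kappa\,e^\beta}{(t_i-t_{i-1})^{3/2}}
 \;\ge\;\Big(\kappa\,e^\beta\,(k/t_k)^{3/2}\Big)^k .
\end{equation}
The law of large numbers gives $k/t_k\to p$ a.s., so that
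$f(\beta,p)\ge\frac p2\log(\kappa\,e^\beta p^{3/2})$. This is positive
when $p>\kappa^{-2/3}e^{-\frac23\beta}$.
\end{proof}

The main theorem of \cite{BCT} says that the exponent $\frac23$ is the right one.

\begin{thm}\label{th:main}
Let $c>\frac23$. Then $f(\beta,e^{-c\beta})=0$ for all $\beta$ larger than
some $\beta_0(c)$. Consequently
\[
 \lim_{\beta\to\infty}\frac1\beta\log p_c(\beta)\;=\;-\frac23\,.
\]
\end{thm}

The simplest earlier proof known to us is that of Toninelli
\cite[Th.~3.4]{T}. It bounds the moment $\bbE(Z_N^\gamma)$, for $\gamma$
slightly above $\frac23$, by means of the inequality
$(\sum x_i)^\gamma\le\sum x_i^\gamma$. This inequality cannot be applied
directly to the sum over the zeros of the walk, because one would need
$\sum_nK^+(n)^\gamma\le1$, while this series diverges as
$\gamma\downarrow\frac23$. One therefore first sums out the uncharged zeros,
which replaces $K^+$ by the associated renewal function. One then controls that
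function by the renewal theorem for terminating processes with heavy tails
\cite[Th.~A.4]{G}. The fractional moment is finally compared with a homogeneous
pinning model. The renormalization of \cite{BCT} starts from the same two
preliminary steps.

All these steps are absent from the proof below. We work with the original
sum over the zeros, the renewal function never appears, and we only compute
first moments. Their place is taken by the inequality $1+x+y\le(1+x)(1+y)$
for $x,y\ge0$.

Some of our ingredients have precedents. Sums over sets of charges with
polynomial weights on the gaps, such as the variable $X$ of
Section~\ref{sec:proof}, appear in \cite{BCT}. Their means arise in the
fractional moment estimates of \cite{T} and of Birkner, Greven and den Hollander
\cite[Lemma~2.1]{BGdH}. Our splitting of the energy into two parts parallels the
quenched rate function of \cite{BGdH}, which is the annealed one plus an
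entropy term proportional to the tail exponent. Submultiplicative weights are a
classical device in renewal theory, see e.g.\ \cite{CNW}. What we believe to be
new is the use of $X$ as a bound on each single trajectory, after which plain
annealing suffices.

\subsection{From the random walk to renewal processes}
\label{sec:renewal}

We prove a more general statement. Let $(\tau=\{\tau_k\}_{k\ge0},\bP)$ be a
renewal process with $\tau_0=0$ and increments in $\N\cup\{\infty\}$, which we
also view as a random set. We put $K(n):=\bP(\tau_1=n)$ for $n\in\N$ and we
suppose that $\tau$ is {\sl terminating}:
\begin{equation}\label{eq:delta}
 \delta:=\sum_{n\in\N}K(n)\;<\;1\,.
\end{equation}
With the same charges as before, define $\tZ_0:=1$ and
\begin{equation}\label{eq:tZ}
 \tZ_N:=\bE\bigg[\exp\bigg(\sum_{n=1}^N\omega_n\ind_{\{n\in\tau\}}\bigg)
 \ind_{\{N\in\tau\}}\bigg]\,.
\end{equation}

\begin{thm}\label{th:general}
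Assume \eqref{eq:delta}. Let $\theta\ge0$ and $s>1$ be such that
$\sum_{n\in\N}n^{s\theta}K(n)<\infty$. Then there is a constant
$\eta=\eta(K,\theta,s)>0$ such that, for all $\beta\ge0$ and $p\in[0,1]$,
\[
 p\,e^{\beta/(1+\theta)}<\eta
 \qquad\Longrightarrow\qquad
 \sum_{N\ge0}\tZ_N<\infty\quad\text{$\bbP$--a.s.}
\]
\end{thm}

No regularity or aperiodicity of $K$ is required. For regularly varying $K$ and
disorder with all exponential moments, summability of the partition function in
the interior of the delocalized phase was established by Mourrat~\cite{M}, building
on \cite{BGdH}. Here it comes directly out of the proof.

Let us deduce Theorem~\ref{th:main}. Given $c>\frac23$, pick
$\theta\in(0,\frac12)$ with $\frac1{1+\theta}<c$, and then $s>1$ with
$s\theta<\frac12$. By \eqref{eq:srw}, Theorem~\ref{th:general} applies to
$K=K^+$. For $p=e^{-c\beta}$ and $\beta$ large we have
$p\,e^{\beta/(1+\theta)}<\eta$, hence $\sum_n\tZ_n<\infty$ a.s. Now decompose
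$Z_N$ according to the last zero $n\in\{0,\ldots,N\}$ of the walk. The portion
of path up to time $n$ contributes $\tZ_n$, and the rest contributes at most one.
Therefore, a.s.,
\[
 1\;\le\;Z_N\;\le\;\frac{1}{P(S_1,\ldots,S_N\ge0)}\sum_{n=0}^N\tZ_n
 \;=\;O\big(\sqrt N\big)\,,
\]
and $f(\beta,e^{-c\beta})=0$. Thus $p_c(\beta)\ge e^{-c\beta}$ for large
$\beta$. Since $c>\frac23$ is arbitrary, this bound and Lemma~\ref{lem:loc} give
the limit in Theorem~\ref{th:main}.\qed

\subsection{On general return exponents}
\label{sec:alpha}

Suppose now that, in addition to \eqref{eq:delta},
\begin{equation}\label{eq:alpha}
 K(n)\sim\frac{L(n)}{n^{1+\alpha}}\qquad(n\to\infty)\,,
\end{equation}
where $\alpha\ge0$ and $L$ is slowly varying, so that $L(n)=n^{o(1)}$. Let
$\tf(\beta,p):=\lim_N\frac1N\log\tZ_N$ be the free energy, which again exists
a.s.\ and is not random \cite[Ch.~4]{G}, and let $p_c(\beta)$ be the
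corresponding critical point. The next statement contains both the theorem for
renewal processes of \cite[\S1.3]{BCT}, where $\alpha=\frac12$, and the
extension described in \cite[\S1.4]{BCT}.

\begin{cor}\label{cor:alpha}
Assume \eqref{eq:delta} and \eqref{eq:alpha}, and let $c>\frac1{1+\alpha}$.
Then $\tf(\beta,e^{-c\beta})=0$ for all large $\beta$. Moreover
$\frac1\beta\log p_c(\beta)\to-\frac1{1+\alpha}$ as $\beta\to\infty$.
\end{cor}

\begin{proof}
If $\alpha>0$, pick $\theta\in(0,\alpha)$ with $\frac1{1+\theta}<c$, and $s>1$
with $s\theta<\alpha$. If $\alpha=0$, take $\theta=0$ and $s=2$. By
Theorem~\ref{th:general}, when $p=e^{-c\beta}$ and $\beta$ is large the
sequence $\tZ_N$ is a.s.\ bounded. Since $\tZ_N\ge K(N)$, we get $\tf=0$.

For the converse bound, let $r>1+\alpha$ and choose $d\in\N$ such that
$K(n)\ge n^{-r}$ for all $n\ge d$. Let $p>0$ and let $dt_1<dt_2<\ldots$ be the
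charged multiples of $d$. As in \eqref{eq:loc} we have
$\tZ_{dt_k}\ge\big(d^{-r}e^\beta(k/t_k)^r\big)^k$, hence
$\tf(\beta,p)\ge\frac pd\big(\beta+r\log\frac pd\big)$ and
$p_c(\beta)\le d\,e^{-\beta/r}$. Both $c$ and $\frac1r$ can be taken
arbitrarily close to $\frac1{1+\alpha}$, and the limit follows.
\end{proof}

\section{Strategy of the proof: annealing twice}
\label{sec:strategy}

\subsection{Some notation}
\label{sec:notation}

From now on $A$ and $B$ denote {\sl finite} subsets of $\N$, possibly empty.
For a function $u:\N\to[0,\infty)$ and $A=\{a_1<\ldots<a_k\}$ we write
\[
 u[A]:=\prod_{i=1}^ku(a_i-a_{i-1})\qquad(a_0:=0)\,,
\]
with $u[\emptyset]:=1$. The $k$ gaps of $A$ range freely over $\N^k$, so that
\begin{equation}\label{eq:geom}
 \sum_Ax^{|A|}\,u[A]\;=\;\sum_{k\ge0}\bigg(x\sum_{n\in\N}u(n)\bigg)^k
 \qquad(x\ge0)\,.
\end{equation}
Summing in \eqref{eq:tZ} over the possible values $A$ of $\tau\cap[1,N]$, and
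then over $N$, we get
\begin{equation}\label{eq:sum}
 \sum_{N\ge0}\tZ_N\;=\;\sum_AK[A]\,e^{\beta|A\cap\cC|}\,.
\end{equation}

\subsection{Splitting the reward}
\label{sec:split}

Here is the idea, informally. We write the reward of a charge as
$e^\beta=\lambda\cdot\lambda^\theta$, with $p\lambda$ small. The factor
$\lambda$ is harmless, since it can be averaged over the disorder. The factor
$\lambda^\theta$ is paid for by long jumps. Indeed, charges are rare, and a
first moment estimate shows that a set $A$ containing $k$ of them must have
$g[A]$ at least of order $\lambda^k$, where $g(n)$ grows slightly faster
than~$n$. So $\lambda^\theta$ can be traded for a weight $g^\theta$ on the
jumps, and the renewal process can afford this weight thanks to the moment
assumption. For the simple random walk $\theta$ can be taken close to
$\frac12$, which accounts for the exponent $\frac23=1/(1+\frac12)$.

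\section{Proof of Theorem~\ref{th:general}}
\label{sec:proof}

\noindent{\it The weight.}
For $\varepsilon\in(0,1]$ let
\[
 g(n):=(1+\varepsilon n)^s,\qquad
 G:=\sum_{n\in\N}\frac1{g(n)}\,,\qquad
 \rho:=\sum_{n\in\N}K(n)\,g(n)^\theta .
\]
We have $G<\infty$, because $s>1$. Since $g(n)^\theta\le(2n)^{s\theta}$,
dominated convergence gives $\rho\to\delta<1$ as $\varepsilon\downarrow0$. Fix
$\varepsilon$ such that $\rho<1$, and set $\eta:=\min\{1/G,\,1-\rho\}$.

Adding a point to a set either splits a gap in two or creates a new last gap.
As $g(m+n)\le g(m)\,g(n)$ and $g\ge1$, it follows that
\begin{equation}\label{eq:mono}
 B\subseteq A\qquad\Longrightarrow\qquad g[B]\le g[A]\,.
\end{equation}

\medskip
\noindent{\it The two annealed bounds.}
Let $\lambda:=e^{\beta/(1+\theta)}$, so that our assumption reads
$p\lambda<\eta$, and define
\[
 X:=\sum_{B\subseteq\cC}\frac{\lambda^{|B|}}{g[B]}\,,\qquad\qquad
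 Y:=\sum_AK[A]\,g[A]^\theta\,\lambda^{|A\cap\cC|}\,.
\]
Note that $\bbP(B\subseteq\cC)=p^{|B|}$ and
$\bbE\big(\lambda^{|A\cap\cC|}\big)=(1-p+p\lambda)^{|A|}$. Hence, by
\eqref{eq:geom},
\[
 \bbE(X)=\sum_{k\ge0}(p\lambda\,G)^k,\qquad\qquad
 \bbE(Y)=\sum_{k\ge0}\big((1-p+p\lambda)\,\rho\big)^k .
\]
Both series converge, since $p\lambda G<1$ and
$(1-p+p\lambda)\rho\le\rho+p\lambda<1$. So $X$ and $Y$ are a.s.\ finite.

\medskip
\noindent{\it Completing the proof.}
For any $A$, keeping in $X$ only the term $B=A\cap\cC$ and using
\eqref{eq:mono}, we obtain
\[
 \lambda^{|A\cap\cC|}\;\le\;X\,g[A\cap\cC]\;\le\;X\,g[A]\,.
\]
Since $e^\beta=\lambda^\theta\cdot\lambda$, equation \eqref{eq:sum} now yields
\[
 \sum_{N\ge0}\tZ_N
 \;=\;\sum_AK[A]\,\big(\lambda^{|A\cap\cC|}\big)^\theta\,\lambda^{|A\cap\cC|}
 \;\le\;X^\theta\,Y\;<\;\infty\qquad\text{$\bbP$--a.s.}
\]
This proves Theorem~\ref{th:general}.\qed

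\begin{rem}
The constant $G$ blows up when $s\downarrow1$, just as
$\sum_nK^+(n)^\gamma$ does when $\gamma\downarrow\frac23$. This does no harm,
because $G$ only occurs multiplied by the small quantity $p\lambda$. The
uncharged renewal points are seen only by $Y$, where their total weight $\rho$
can be kept close to $\delta$. This is why they never have to be summed out.
\end{rem}

\end{document}
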